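\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\PP}{\mathbb P^2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Non-Hitchin surface subgroups of $\SL_3(\Z)$ from the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\SL_3(\Z)$ contains Zariski dense closed surface groups that are Anosov but not Hitchin. They form infinitely many conjugacy classes in a fixed genus, and their limit curves can be chosen of Hausdorff dimension at least $3/2-\varepsilon$. They are obtained by doubling a reducible representation of a subgroup of the modular group, using reflections of $\SL_3(\R)/\mathrm{SO}(3)$.
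\end{abstract}

\section{Introduction}

The subject of this article is closed surface subgroups of $\SL_3(\Z)$, viewed as groups of isometries of
$$
X=\SL_3(\R)/\mathrm{SO}(3).
$$
Let $S_g$ be the closed orientable surface of genus $g\geq 2$. A hyperbolic structure on $S_g$ gives Anosov representations of $\pi_1(S_g)$ in two ways, through the subgroups
$$
\text{(I)}\quad \SL_2(\R)\times\{1\}\subset\SL_3(\R)
\qquad\text{and}\qquad
\text{(II)}\quad \mathrm{SO}(1,2)\subset \SL_3(\R).
$$
Borrowing the terminology of \cite{Porti}, we call them \emph{Fuchsian of type I} and \emph{of type II}. The deformations of those of type II are the \emph{Hitchin representations}. They are all Anosov and irreducible, and their limit curves in $\PP$ are convex \cite{CG,Labourie}. A \emph{Barbot representation} is one that is joined to a Fuchsian representation of type I by a path of Anosov representations \cite{Barbot,BCP}. It is never Hitchin, and its limit curve is homotopically nontrivial in $\PP$.

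Kac and Vinberg \cite{KV} found integral Hitchin representations, and Long, Reid and Thistlethwaite \cite{LRT} found an infinite family of them in a fixed genus. See \cite{KimKo} for recent examples, and \cite{Audibert} for other lattices. To our knowledge, every closed surface subgroup of $\SL_3(\Z)$ known so far is Hitchin. We show that Barbot representations occur as well.

\begin{Theorem}\label{Thm:main}
There exist integers $g,h\geq 2$ and a homomorphism $\pi_1(S_g)\to\SL_3\bigl(\Z[\tfrac1h][t]\bigr)$ whose specializations $\varrho_t$, $t\in\R$, have the following properties.
\begin{enumerate}[(a)]
\item Every $\varrho_t$ is Anosov, $\varrho_0$ is Fuchsian of type I, and $\varrho_t$ is Zariski dense for $t\neq0$.
\item If $t$ is an integer and $t\equiv 1 \bmod h$, then the image of $\varrho_t$ lies in $\SL_3(\Z)$.
\item The images in (b) fall into infinitely many conjugacy classes of subgroups of $\Isom(X)$.
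\end{enumerate}
In particular, $\SL_3(\Z)$ contains Zariski dense closed surface groups that are not Hitchin.
\end{Theorem}

These subgroups have infinite index, as they contain no $\Z^2$, so they are thin. By (c), the integral Barbot representations of $\pi_1(S_g)$ form infinitely many mapping class group orbits. Their limit curves are far from being rectifiable:

\begin{Theorem}\label{Thm:dim}
Given $\varepsilon>0$, the family in Theorem~\ref{Thm:main} can be chosen so that, for all $t\ne0$, the limit curve of $\varrho_t$ in $\PP$ has Hausdorff dimension at least $\frac32-\varepsilon$.
\end{Theorem}

Two difficulties have to be overcome. The group $\SL_2(\Z)$ contains no closed surface group to start from. Moreover, a small deformation of a Fuchsian representation has no reason to be integral, while a large one need not be discrete, in contrast with the Hitchin case.

We start from a compact surface $\Sigma$ with geodesic boundary and group $\Lambda<\SL_2(\R)$. A cocycle $a\colon\Lambda\to(\R^2)^*$ defines a representation of $\Lambda$ that fixes a vector of $\R^3$. We double it, sending the reflection in each boundary geodesic to a reflection of $X$. This yields a representation $\rho_a$ in $\SL_3(\R)$ of the fundamental group of the double of $\Sigma$ (Subsection~\ref{Sub:double}). The second difficulty is resolved by:

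\begin{Theorem}\label{Thm:double}
Assume that the boundary elements of $\Lambda$ have positive trace, and that distinct lifts to $\HH$ of boundary geodesics are at distance at least $24$. Then there is a nonempty open set of cocycles $a$ such that $\rho_{ta}$ is Anosov for \emph{every} $t\in\R$, and Zariski dense for $t\neq 0$.
\end{Theorem}

These cocycles are chosen so that the limit set of $\Lambda$ stays on one side of the chord spanned by each boundary geodesic. Increasing $t$ then improves transversality. For the first difficulty, we slit a modular curve along Farey edges that are far from each other. We obtain a group $\Lambda<\SL_2(\Z)$ for which the reflections are integral as soon as the cocycle satisfies a congruence. Since the size of the cocycle is not restricted, this congruence can be met.

\begin{Remark}
The genus given by the proof is enormous, and we do not know the smallest possible one. The method uses the integral unipotent subgroups of $\SL_3(\Z)$, and it does not apply to lattices in other commensurability classes.
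\end{Remark}

Actions of the modular group by projective transformations and polarities originate in the work of Schwartz \cite{Schwartz}, continued in \cite{BLV,Schwartz26}. Porti \cite{Porti} described their character variety and found Anosov representations in each nontrivial component, including the one where the involution acts by a reflection of the kind used here. Noncompact families of Barbot representations of cocompact groups were obtained by Lee, Lee and Stecker \cite{LLS} and by Bronstein and Davalo \cite{BD}. The use of nested conics in this context is due to them. Dey, Douba and Tsouvalas \cite{DDT} produced Zariski dense real examples by combining row and column cocycles, and our argument for Zariski density is the same as theirs. Bobb and Farre \cite{BF} study a sign condition on coaffine cocycles in a different setting. Our construction of the boundary map follows the pattern of combination theorems such as \cite{DK}.

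\paragraph{Organization of the paper:}
Section~\ref{Sec:prelim} recalls what we need on reflections and Anosov representations. Section~\ref{Sec:cocycles} constructs the cocycles, and Section~\ref{Sec:Anosov} proves Theorem~\ref{Thm:double}. The subgroup of the modular group is built in Section~\ref{Sec:modular}. Theorems~\ref{Thm:main} and~\ref{Thm:dim} are proved in Section~\ref{Sec:integral}.

\section{The symmetric space $X$ and its flags}\label{Sec:prelim}

In this section we fix notation and state the results that we quote.

\subsection{Reflections}

We identify a quadratic form $Q$ with its Gram matrix, and we write $Q(v,v')$ for its polar form. Put $M^*=(M^{\mathrm T})^{-1}$. A ternary form $Q$ of determinant $1$ defines an orientation-reversing involution of $X$,
$$
\sigma_Q\colon[M]\mapsto[Q^{-1}M^*].
$$
For indefinite $Q$, it is the reflection in a totally geodesic hyperbolic plane. For $g\in\SL_3(\R)$,
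\begin{equation}\label{eqn:sigma}
g\sigma_Qg^{-1}=\sigma_{Q\circ g^{-1}},\qquad
\sigma_Q\,g\,\sigma_Q=Q^{-1}g^*Q,\qquad
\sigma_Q\sigma_{Q'}=Q^{-1}Q'.
\end{equation}
The group $\Isom(X)$ acts on the space $\mathcal P=\PP\times(\PP)^*$ of pairs made of a point and a line, and it preserves the subset of flags. Here $\sigma_Q$ acts as the polarity $(p,l)\mapsto(l^\perp,p^\perp)$ of $Q$. Two pairs $(p,l)$ and $(p',l')$ are \emph{transverse} if $p\notin l'$ and $p'\notin l$.

\subsection{Anosov representations}

Let $\Upsilon$ be a torsion-free word hyperbolic group. An Anosov representation $\rho\colon\Upsilon\to\SL_3(\R)$ is discrete and faithful. It has a continuous equivariant \emph{boundary map} $\xi=(\xi^1,\xi^2)$ from $\partial\Upsilon$ to the flag manifold. This map sends distinct points to transverse flags, and the attracting point of each $\gamma\neq1$ to the attracting flag of $\rho(\gamma)$. We use three more properties.

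\begin{enumerate}[(i)]
\item Anosov representations form an open set, on which $\xi$ varies continuously \cite[Theorem~5.13]{GW}.
\item If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$ in $\partial\Upsilon$, then $\rho(\gamma_n)\to\xi(x)$ uniformly on compact sets of pairs transverse to $\xi(y)$ \cite{KLP}.
\item An irreducible representation that admits a continuous equivariant map from $\partial\Upsilon$ to the flag manifold, sending distinct points to transverse flags, is Anosov \cite[Proposition~4.10]{GW}.
\end{enumerate}

\section{Cocycles on a surface with boundary}\label{Sec:cocycles}

In this section we define the open set of cocycles of Theorem~\ref{Thm:double} and we show that it is not empty.

\subsection{Boundary geodesics}

Let $V=\R^2$, let $\omega$ be the determinant on $V$, and identify $\partial\HH$ with $\mathbb P(V)$. Let $\Sigma$ be a compact connected orientable hyperbolic surface with nonempty geodesic boundary. Let $\Lambda<\SL_2(\R)$ be an isomorphic lift of its group, and $\widetilde\Sigma\subset\HH$ its universal cover. Denote by $L\subset\mathbb P(V)$ the limit set and by $\widehat L\subset V\setminus\{0\}$ the cone over it.

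Let $\mathcal B$ be the set of boundary geodesics of $\widetilde\Sigma$. Each $\beta\in\mathcal B$ bounds an open half-plane $H_\beta$ disjoint from $\widetilde\Sigma$, whose closed ideal arc $I_\beta$ is called a \emph{gap}. We write $\partial\beta$ for the pair of endpoints and $c_\beta$ for a generator of the stabilizer of $\beta$ in $\Lambda$.

\begin{Definition}
The group $\Lambda$ is \emph{admissible} if $\operatorname{tr}c_\beta>0$ and $d(\beta,\delta)\geq24$ for all distinct $\beta,\delta\in\mathcal B$.
\end{Definition}

We assume that $\Lambda$ is admissible until the end of Section~\ref{Sec:Anosov}.

Let $q_\beta$ be the quadratic form on $V$ of determinant $-1$ that is nonnegative exactly over $I_\beta$. The set $\{q_\beta<0\}$ consists of two opposite open sectors. Choose one of them, $S_\beta$, so that $S_{\gamma\beta}=\gamma S_\beta$ for all $\gamma\in\Lambda$. This is possible because $c_\beta$ has positive eigenvalues. Define
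$$
F_\beta(w)=\pm\sqrt{-q_\beta(w)}\qquad\text{for }w\in\pm\overline{S_\beta}.
$$
The domain of $F_\beta$ contains $\widehat L$, and $F_{\gamma\beta}\circ\gamma=F_\beta$. The function $F_\beta$ is \emph{homogeneous}, by which we mean that $F_\beta(rw)=rF_\beta(w)$ for all real $r\neq0$.

In suitable unimodular coordinates, $q_\beta=-2xy$ and $S_\beta$ is the positive quadrant. The curve $F_\beta=1$ is parameterized by $u(s)=(e^{s/2},e^{-s/2})/\sqrt2$, and
\begin{equation}\label{eqn:cosh}
-q_\beta\bigl(u(s),u(s')\bigr)=\cosh\tfrac{s-s'}2,\qquad
\omega\bigl(u(s),u(s')\bigr)=\sinh\tfrac{s-s'}2 .
\end{equation}
Here $s$ is the arc-length coordinate of the orthogonal projection of $[u(s)]$ to $\beta$. Recall also that, for two disjoint geodesics at distance $d$, the projection of either one to the other has length $\lambda$, where
\begin{equation}\label{eqn:shadow}
\tanh(\lambda/4)=e^{-d}.
\end{equation}

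\subsection{Coaffine representations}

A \emph{cocycle} is a map $a\colon\Lambda\to V^*$ with $a_{\gamma\eta}=a_\gamma\circ\eta+a_\eta$. It defines a representation on $\R^3=V\oplus\R$,
$$
\rho_a(\gamma)(w,z)=\bigl(\gamma w,\;z+a_\gamma(w)\bigr),
$$
which fixes the vector $e=(0,1)$. The projective line spanned by $e$ and $(w,0)$ is the \emph{vertical line} over $[w]$. For $\beta\in\mathcal B$, let $\ell_\beta\in V^*$ be the unique solution of $\ell_\beta\circ(c_\beta-1)=a_{c_\beta}$, and set
$$
\psi_\beta(w,z)=z-\ell_\beta(w).
$$
This is the only $\rho_a(c_\beta)$-invariant linear form with value $1$ at $e$. Hence $\psi_{\gamma\beta}\circ\rho_a(\gamma)=\psi_\beta$.

\begin{Lemma}\label{Lem:graph}
The representation $\rho_a$ of $\Lambda$ is Anosov. For $w\in\widehat L$, the line $\xi^2([w])$ is vertical and $\xi^1([w])=[w,f_a(w)]$, where $f_a\colon\widehat L\to\R$ is continuous and homogeneous. The function $f_a$ depends linearly on $a$, and it agrees with $\ell_\beta$ over $\partial\beta$.
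\end{Lemma}

\begin{proof}
For $a=0$ this is clear, with $f_0=0$. By (i), for small $t\neq0$ the representation $\rho_{ta}$ is Anosov and its map $\xi^1$ avoids $[e]$. The same holds for $\rho_a$, which is conjugate to $\rho_{ta}$ by a diagonal matrix that fixes $[e]$. If $\gamma w=\lambda w$ with $|\lambda|>1$, then the attracting line of $\rho_a(\gamma)$ is vertical and its attracting point is $[w,z]$, where
\begin{equation}\label{eqn:eigen}
z=a_\gamma(w)/(\lambda-1).
\end{equation}
Such points $[w]$ are dense in $L$ and include those of $\partial\beta$. All the assertions follow.
\end{proof}

\begin{Definition}\label{Def:onesided}
The cocycle $a$ is \emph{one-sided} if
$$
\sup_{\beta\in\mathcal B}\ \sup_{w\in\widehat L\cap S_\beta}
\left|\frac{f_a(w)-\ell_\beta(w)}{F_\beta(w)}-1\right|<\frac14 .
$$
\end{Definition}

For any cocycle, the quotient $(f_a-\ell_\beta)/F_\beta$ is a continuous function on $L\setminus\partial\beta$, invariant under the cocompact action of $c_\beta$. So it is bounded. It depends linearly on $a$, and $\mathcal B$ has finitely many orbits. Therefore one-sided cocycles form an open set.

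\subsection{A Poincar\'e series}

We obtain a one-sided cocycle by summing the functions $F_\delta$ modulo linear forms. For a homogeneous function $F$ on $\widehat L$, put
$$
[F;u_1,u_2,u_3]=\omega(u_2,u_3)F(u_1)+\omega(u_3,u_1)F(u_2)+\omega(u_1,u_2)F(u_3).
$$
This expression vanishes when $F$ is linear.

Let $[u_1],[u_2],[u_3]$ be distinct points of $L$ and let $\delta\in\mathcal B$. Denote by $s_i\in[-\infty,+\infty]$ the coordinates of their projections to $\delta$, and define $\tau_\delta\in(0,1]$ by
$$
\tau_\delta^2=\prod_{i<j}\tanh\frac{|s_i-s_j|}{4}.
$$

\begin{Lemma}\label{Lem:tau}
With this notation:
\begin{enumerate}[(a)]
\item $[F_\delta;u_1,u_2,u_3]^2=2\,\tau_\delta^2\prod_{i<j}|\omega(u_i,u_j)|$.
\item $\sum_{\delta\in\mathcal B}\tau_\delta^{2/3}\leq 11$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By homogeneity and continuity we may take $u_i=u(s_i)$ with $s_i$ finite. Apply \eqref{eqn:cosh} and the identity
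$$
\sinh(A+B)-\sinh A-\sinh B=4\sinh\tfrac A2\,\sinh\tfrac B2\,\sinh\tfrac{A+B}2 .
$$

(b) Each gap lies in one of the three arcs bounded by the points. Normalize so that the arc under consideration is $[0,\infty]$ and the remaining point is $-1$. Let $I_\delta=[e^{t_0},e^{t_1}]$ with $0\leq t_0<t_1\leq\infty$, and put $\lambda=t_1-t_0$. The numbers $|s_i-s_j|$ are the lengths of the projections of $\delta$ to the three sides of the ideal triangle, namely
$$
\lambda,\qquad \log\frac{1+e^{t_1}}{1+e^{t_0}}\leq\lambda,\qquad
\log\frac{1+e^{-t_0}}{1+e^{-t_1}}\leq e^{-t_0}(1-e^{-\lambda}).
$$
We have $\tanh(\lambda/4)\leq1-e^{-\lambda/2}\leq\frac32(1-e^{-\lambda/3})$ and $1-e^{-\lambda}\leq3(1-e^{-\lambda/3})$. Hence
$$
\tau_\delta^2\leq\tfrac{27}{16}\,e^{-t_0}(1-e^{-\lambda/3})^3,
\qquad\text{so}\qquad
\tau_\delta^{2/3}\leq\tfrac65\bigl(e^{-t_0/3}-e^{-t_1/3}\bigr).
$$
As the gaps are disjoint, those in $[1,\infty]$ contribute at most $\frac65$. By symmetry, so do those in $[0,1]$. At most one gap has $1$ in its interior. The total over the three arcs is at most $3\bigl(\frac{12}5+1\bigr)<11$.
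\end{proof}

\begin{Proposition}\label{Prop:onesided}
There exists a one-sided cocycle.
\end{Proposition}

\begin{proof}
Let $\beta\in\mathcal B$ have endpoints $[u_1]$ and $[u_2]$. For a homogeneous function $F$, let
$$
F^\beta(w)=[F;u_1,u_2,w]/\omega(u_1,u_2).
$$
This is $F$ minus the linear form that agrees with it over $\partial\beta$. In particular $F_\beta^\beta=F_\beta$.

Take $[w]\in L\setminus\partial\beta$ and apply Lemma~\ref{Lem:tau} to $u_1,u_2,w$. Since $\tau_\beta=1$, part (a) gives $|F_\delta^\beta(w)|=\tau_\delta|F_\beta(w)|$. For $\delta\neq\beta$ we have $\tau_\delta^2\leq e^{-24}$ by \eqref{eqn:shadow}, that is, $\tau_\delta^{1/3}\leq e^{-4}$. Thus part (b) yields
\begin{equation}\label{eqn:series}
\sum_{\delta\neq\beta}|F_\delta^\beta(w)|\leq11e^{-4}\,|F_\beta(w)|\leq 0.21\,|F_\beta(w)|.
\end{equation}
This also holds over $\partial\beta$, where all terms vanish.

Fix $\beta_0\in\mathcal B$ and define $G=\sum_\delta F_\delta^{\beta_0}$ on $\widehat L$. Then $G^\beta=\sum_\delta F_\delta^\beta$ for every $\beta$. By equivariance $G\circ\gamma=G^{\gamma^{-1}\beta_0}$, so $a_\gamma=G\circ\gamma-G$ is a linear form, and $a$ is a cocycle. By \eqref{eqn:eigen}, $G=f_a$ on the eigenvectors of nontrivial elements of $\Lambda$. Hence $G^\beta=f_a-\ell_\beta$ on these vectors, which are dense in $\widehat L$. From \eqref{eqn:series} and the continuity of $f_a$ we get $|f_a-\ell_\beta-F_\beta|\leq0.21\,|F_\beta|$ on $\widehat L$.
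\end{proof}

\section{Anosov representations of the double}\label{Sec:Anosov}

This section contains the proof of Theorem~\ref{Thm:double}.

\subsection{The doubled representation}\label{Sub:double}

Let $r_\beta$ be the reflection of $\HH$ in $\beta$, and let $\Gamma<\Isom(\HH)$ be generated by $\Lambda$ and the $r_\beta$. It is the orbifold group of $\Sigma$ with mirrored boundary. If $\beta_1,\dots,\beta_m$ represent the orbits in $\mathcal B$, then
$$
\Gamma=\bigl\langle\Lambda,r_{\beta_1},\dots,r_{\beta_m}\ \big|\ r_{\beta_j}^2=[r_{\beta_j},c_{\beta_j}]=1\bigr\rangle .
$$
The orientation-preserving subgroup $\Gamma^+$ is the fundamental group of the double of $\Sigma$. The translates of $\widetilde\Sigma$ are called \emph{tiles}, and their boundary geodesics \emph{walls}. The tiles cover $\HH$, their adjacency graph is a tree, and the stabilizer of $\widetilde\Sigma$ is $\Lambda$.

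Given a cocycle $a$, consider the forms
$$
Q_\beta(w,z)=q_\beta(w)-\psi_\beta(w,z)^2 .
$$
They have determinant $1$ and signature $(1,2)$, and $Q_{\gamma\beta}\circ\rho_a(\gamma)=Q_\beta$. By \eqref{eqn:sigma}, setting
$$
\rho_a(r_\beta)=\sigma_\beta:=\sigma_{Q_\beta}
$$
extends $\rho_a$ to a homomorphism $\Gamma\to\Isom(X)$ with $\rho_a(\Gamma^+)\subset\SL_3(\R)$. The polarity of $q_\beta$ acts on $\mathbb P(V)$ as $r_\beta$ does. So $\rho_0|_{\Gamma^+}$ is Fuchsian of type I.

\begin{Lemma}\label{Lem:dense}
If $a$ is a nonzero multiple of a one-sided cocycle, then $\rho_a(\Gamma^+)$ is Zariski dense in $\SL_3(\R)$.
\end{Lemma}

\begin{proof}
Let $\mathfrak g\subset\mathfrak{sl}_2\R\ltimes V^*$ be the Lie algebra of the Zariski closure of $\rho_a(\Lambda)$. It maps onto $\mathfrak{sl}_2\R$, so $\mathfrak g\cap V^*$ is either $0$ or $V^*$. In the first case $\mathfrak g\cong\mathfrak{sl}_2\R$, and $\mathfrak g\cdot\R^3$ is a $\rho_a(\Lambda)$-invariant complement of $e$. This forces $f_a=\ell_\beta$, which is excluded. Hence the closure contains the unipotent group $\exp(\operatorname{Hom}(\ker\psi_\beta,\R e))$. Since $\ker\psi_\beta$ is the $Q_\beta$-orthogonal of $e$, conjugation by $\sigma_\beta$ turns this group into $\exp(\operatorname{Hom}(\R e,\ker\psi_\beta))$. These two groups generate $\SL_3(\R)$.
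\end{proof}

\subsection{The main inequality}

For the rest of the section $a=ta_0$, where $a_0$ is one-sided and $t>0$. Define two subsets of $\PP$:
\begin{align*}
D_\beta&=\{[v]\mid Q_\beta(v)\geq0\},\\
J_\beta&=\Bigl\{[w,z]\ \Big|\ w\in S_\beta,\quad \tfrac t2-\tfrac1{10}\leq\frac{\psi_\beta(w,z)}{F_\beta(w)}\leq 2t+\tfrac1{10}\Bigr\}.
\end{align*}
The set $D_\beta$ is a closed disc bounded by a conic. It avoids $[e]$ and lies over the gap $I_\beta$. The closure of $J_\beta$ is $J_\beta\cup\xi^1(\partial\beta)$, and $\xi^1(L\setminus\partial\beta)\subset J_\beta$ by Definition~\ref{Def:onesided}.

\begin{Lemma}\label{Lem:main}
Let $\beta\in\mathcal B$.
\begin{enumerate}[(a)]
\item For every $\delta\neq\beta$ we have $D_\delta\subset J_\beta$.
\item Let $v=(w,z)$ and $v'=(w',z')$ represent points of $J_\beta$, with $w,w'\in S_\beta$. Then
$$
\frac12\leq\frac{Q_\beta(v,v')}{q_\beta(w,w')}\leq C:=1+(2t+1)^2 .
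$$
\item The $Q_\beta$-polar line of any point of $\overline{J_\beta}$ is disjoint from $J_\beta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $u,u'\in S_\beta$ represent the endpoints of $\delta$, with $F_\beta(u)=F_\beta(u')=1$. A point of $D_\delta$ is represented by $v=(w,z)$ with $w=\alpha u+\alpha'u'$ and $\alpha,\alpha'\geq0$. Let $\lambda$ be the length of the projection of $\delta$ to $\beta$. By \eqref{eqn:shadow}, $\lambda<1/100$. By \eqref{eqn:cosh},
$$
F_\beta(w)^2=\alpha^2+\alpha'^2+2\alpha\alpha'\cosh\tfrac\lambda2,
\qquad
q_\delta(w)=2\alpha\alpha'\,|\omega(u,u')|=2\alpha\alpha'\sinh\tfrac\lambda2 .
$$
It follows that
$$
\tfrac23F_\beta(w)\leq\alpha+\alpha'\leq F_\beta(w)
\qquad\text{and}\qquad
|\psi_\delta(v)|\leq\sqrt{q_\delta(w)}\leq\tfrac1{10}F_\beta(w).
$$
At $u$ and $u'$ the linear form $\ell_\delta-\ell_\beta$ agrees with $f_a-\ell_\beta$, so its values there lie in $[\frac34t,\frac54t]$. Its value at $w$ is therefore between $\frac t2F_\beta(w)$ and $2tF_\beta(w)$. We conclude because $\psi_\beta(v)=\psi_\delta(v)+(\ell_\delta-\ell_\beta)(w)$.

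(b) Write $\psi_\beta(v)=\kappa F_\beta(w)$ and $\psi_\beta(v')=\kappa'F_\beta(w')$. By \eqref{eqn:cosh} the quotient equals $1+\kappa\kappa'/\cosh\frac{s-s'}2$, where $s,s'$ are the coordinates of $[w],[w']$. This gives the upper bound. If $t\geq\frac15$, then $\kappa\kappa'\geq0$. If $t<\frac15$, then $\kappa,\kappa'\in[-\frac1{10},\frac12]$ and $\kappa\kappa'\geq-\frac1{20}$.

(c) For a point of $J_\beta$ this follows from (b). For $x\in\partial\beta$, the polar of $\xi^1(x)$ is the vertical line over $x$, which misses $J_\beta$.
\end{proof}

\subsection{Nested sets}

From now on a \emph{half-plane} is an open half-plane $H$ bounded by a wall, and $H^\op$ is the opposite one. Define
$$
\Phi(H_\beta)=\{(p,l)\in\mathcal P\mid p\in\operatorname{int}D_\beta,\ \ l\text{ is the $Q_\beta$-polar of a point of }J_\beta\}.
$$
These sets are $\Lambda$-equivariant. An element of $\Gamma$ that maps $H_\beta$ to $H_\delta$ preserves $\widetilde\Sigma$, so it lies in $\Lambda$. Thus the rule $\Phi(\gamma H)=\rho_a(\gamma)\Phi(H)$ defines $\Phi$ on all half-planes. The polars of the interior points of $D_\beta$ are precisely the lines that miss $D_\beta$. Hence
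$$
\Phi(H_\beta^\op)=\sigma_\beta\Phi(H_\beta)=\{(p,l)\in\mathcal P\mid p\in J_\beta,\ \ l\cap D_\beta=\emptyset\}.
$$

\begin{Lemma}\label{Lem:nested}
The sets $\Phi(H)$ have the following properties.
\begin{enumerate}[(a)]
\item Every element of $\overline{\Phi(H)}$ is transverse to every element of $\Phi(H^\op)$.
\item If $H'\subsetneq H$, then $\overline{\Phi(H')}\subset\Phi(H)$.
\item If $x\in L\setminus\partial\beta$, then $\xi(x)\in\Phi(H_\beta^\op)$. If $x\in\partial\beta$, then $\xi(x)$ is fixed by $\sigma_\beta$ and lies in $\overline{\Phi(H_\beta)}$.
\item If $H_0\supsetneq H_1\supsetneq\cdots$, then $\bigcap_n\overline{\Phi(H_n)}$ is a single point.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assertion (a) reduces to $H=H_\beta$, where it follows from Lemma~\ref{Lem:main}(c).

For (b), by induction we may assume that the two walls bound a common tile. Moving this tile to $\widetilde\Sigma$, we get $H'=H_\delta$ and $H=H_\beta^\op$ with $\delta\neq\beta$. Let $(p,l)\in\overline{\Phi(H_\delta)}$. By Lemma~\ref{Lem:main}, $p\in D_\delta\subset J_\beta$, and $l$ misses $J_\delta$, which contains $D_\beta$.

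Assertion (c) holds because $\xi^2(x)$ is the vertical line over $x$. This line misses $D_\beta$ when $x\notin I_\beta$, and it is the polar of $\xi^1(x)\in D_\beta\cap\overline{J_\beta}$ when $x\in\partial\beta$.

For (d), it suffices to show that the projection to $\PP$ is a point, since applying a reflection exchanges the two factors of $\mathcal P$. After inserting terms, we may assume that consecutive walls bound a common tile. Every second $H_n$ is then a $\Gamma^+$-translate of some $H_\delta$, and the projection of $\Phi(H_n)$ to $\PP$ is the interior $E_n$ of a conic. For such $n\geq2$, we may assume up to the action of $\Gamma^+$ that
$$
H_n=H_\delta,\qquad H_{n-1}=H_\beta^\op,\qquad H_{n-2}=r_\beta H_{\delta'}^\op,\qquad\text{with }\delta,\delta'\neq\beta .
$$
Then $E_n=\operatorname{int}D_\delta$, and $E_{n-2}$ is the set of points whose $Q_\beta$-polar misses $D_{\delta'}$. So the Hilbert distance in $E_{n-2}$ between $[v_1],[v_2]\in E_n$ is
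$$
\sup_{[v'],[v'']\in D_{\delta'}}\ \log\frac{Q_\beta(v_1,v')\,Q_\beta(v_2,v'')}{Q_\beta(v_2,v')\,Q_\beta(v_1,v'')} .
$$
By Lemma~\ref{Lem:main}, replacing $Q_\beta$ with $q_\beta$ changes the logarithm by at most $2\log(2C)$. By \eqref{eqn:cosh}, the resulting expression is at most the length of the projection of $\delta$ to $\beta$, which is less than $1$. Hence $E_n$ has diameter at most $\Delta=1+2\log(2C)$ in $E_{n-2}$. By Birkhoff's theorem \cite{Birkhoff}, the inclusion $E_n\subset E_{n-2}$ contracts Hilbert distances by the factor $\tanh(\Delta/4)<1$. This factor is independent of $n$, so the diameters of the $E_n$ tend to zero.
\end{proof}

\subsection{The boundary map}

We extend $\xi$ from $L$ to $\partial\HH$. Two distinct tiles share an ideal point only if it is an endpoint of a common wall. So, by Lemma~\ref{Lem:nested}(c), $\xi$ has a well defined $\Gamma$-equivariant extension to $\Gamma L$. If $x\notin\Gamma L$, a ray towards $x$ enters an infinite nested sequence of half-planes $H_n$, whose tail depends only on $x$. We let $\xi(x)$ be the point of $\bigcap_n\overline{\Phi(H_n)}$. This defines an equivariant map $\xi\colon\partial\HH\to\mathcal P$.

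For every half-plane $H$,
\begin{equation}\label{eqn:arcs}
\xi\text{ maps the open ideal arc of $H$ into }\Phi(H),\text{ and the closed arc into }\overline{\Phi(H)}.
\end{equation}
For the endpoints this is Lemma~\ref{Lem:nested}(c), and for $x\notin\Gamma L$ it is Lemma~\ref{Lem:nested}(b). If $x\in\Gamma L$ lies in the open arc, take the tile nearest to $H^\op$ that has $x$ as an ideal point. Let $H'\subset H$ be the half-plane that contains this tile and is bounded by one of its walls. Then $x$ is not an endpoint of that wall, so $\xi(x)\in\Phi(H')\subset\Phi(H)$.

\begin{Proposition}\label{Prop:boundary}
The map $\xi$ is continuous, takes values in the flag manifold, and sends distinct points to transverse flags.
\end{Proposition}

\begin{proof}
Let $x\neq y$. If the geodesic from $x$ to $y$ lies in one tile, transversality follows from Lemma~\ref{Lem:graph}. Otherwise this geodesic crosses a wall, and we apply \eqref{eqn:arcs} and Lemma~\ref{Lem:nested}(a).

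Continuity at $x\notin\Gamma L$ follows from \eqref{eqn:arcs} and Lemma~\ref{Lem:nested}(d). By equivariance it remains to consider $x_n\to x\in L$. Passing to subsequences, there are three cases.
\begin{itemize}
\item All $x_n$ lie in $L$. Then $\xi(x_n)\to\xi(x)$ by Lemma~\ref{Lem:graph}.

\item Each $x_n$ lies in a gap $\gamma_nI_\beta$ that does not contain $x$, with $\gamma_n\in\Lambda$ and $\beta$ fixed. These gaps shrink to $x$. Fix $o\in\HH$, and multiply $\gamma_n$ on the right by a power of $c_\beta$ so that the projection of $\gamma_n^{-1}o$ to $\beta$ stays bounded. After extraction, $\gamma_n^{-1}\to y\in L\setminus\partial\beta$. Since $y\notin I_\beta$ and $\gamma_nI_\beta\to x$, we have $\gamma_n\to x$. By Lemma~\ref{Lem:nested}(a) and (c), the compact set $\overline{\Phi(H_\beta)}$ is transverse to $\xi(y)$. By (ii), its images under $\rho_a(\gamma_n)$ converge to $\xi(x)$. They contain $\xi(x_n)$, by \eqref{eqn:arcs}.

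\item The point $x$ is an endpoint of some $\beta$, and all $x_n$ lie in the interior of $I_\beta$. The previous cases apply to $r_\beta x_n$, so $\xi(x_n)=\sigma_\beta\xi(r_\beta x_n)\to\sigma_\beta\xi(x)=\xi(x)$.
\end{itemize}
Finally, $\xi$ maps the dense set $\Gamma L$ to flags, hence it maps all of $\partial\HH$ to flags.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:double}]
We take the set of one-sided cocycles, which is open and is nonempty by Proposition~\ref{Prop:onesided}. Let $a_0$ be one of them. For $t>0$, the representation $\rho_{ta_0}|_{\Gamma^+}$ is Zariski dense by Lemma~\ref{Lem:dense}, hence irreducible. It is Anosov by Proposition~\ref{Prop:boundary} and (iii). Conjugation by $\mathrm{diag}(-1,-1,1)$ changes $t$ into $-t$. For $t=0$ the representation is Fuchsian of type I.
\end{proof}

\section{A subgroup of the modular group}\label{Sec:modular}

In this section we construct an admissible subgroup of $\SL_2(\Z)$ whose boundary geodesics are all translates of one explicit geodesic. Let $M=\operatorname{Hom}(\Z^2,\Z)\subset V^*$, with basis the coordinate forms $x,y$. For an integer $k\geq2$ put
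$$
h=k^2-1,\qquad c=\begin{pmatrix}k&h\\1&k\end{pmatrix}\in\SL_2(\Z).
$$
In the upper half-plane, the axis of $c$ is the semicircle $|\zeta|=\sqrt h$.

\begin{Proposition}\label{Prop:modular}
For every $R\geq24$ there exist $k\geq 2$, an admissible group $\Lambda<\SL_2(\Z)$, and elements $g_\beta\in\SL_2(\Z)$ for $\beta\in\mathcal B$, such that:
\begin{enumerate}[(a)]
\item distinct elements of $\mathcal B$ are at distance at least $R$;
\item $H_\beta=g_\beta\{|\zeta|>\sqrt h\}$, and the stabilizer of $\beta$ is generated by $c_\beta=g_\beta c^2g_\beta^{-1}$;
\item the forms $x\circ g_\beta^{-1}$, for $\beta\in\mathcal B$, generate $M/hM$.
\end{enumerate}
\end{Proposition}

\subsection{Marked Farey edges}

Let $n_0\geq e^{2R+2}$ be an integer. By Dirichlet's theorem there is a prime $p\equiv-1\bmod 8\cdot n_0!$. Then $-1$ is not a square modulo $p$, while by quadratic reciprocity each of $1,\dots,n_0$ is a nonzero square. Set
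$$
k=2p,\qquad N=2k=4p .
$$
Let $P$ be the set of elements of order $N$ in $(\Z/N)^2$. It has $12(p^2-1)$ elements. We define a map $\theta\colon P\to P$ with
$$
\theta^2(u)=-u\qquad\text{and}\qquad\omega(u,\theta(u))=1,
$$
separately modulo $p$ and modulo $4$. Modulo $p$, put
$$
\theta(x,y)=\frac{(-y,x)}{x^2+y^2}.
$$
Modulo $4$, take the three cycles $u\mapsto u'\mapsto-u\mapsto-u'\mapsto u$, where $(u,u')$ is one of
$$
\bigl((1,0),(0,1)\bigr),\qquad\bigl((1,1),(1,2)\bigr),\qquad\bigl((2,1),(1,3)\bigr).
$$

An edge of the Farey tessellation joins $[u]$ to $[u']$, where $u,u'\in\Z^2$ and $\omega(u,u')=1$. We call it \emph{marked} if $u'\equiv\theta(u)\bmod N$. This condition is unchanged when $(u,u')$ is replaced with $(u',-u)$, so it depends only on the edge. The set of marked edges is invariant under the principal congruence subgroup $\Gamma(N)<\SL_2(\Z)$. The edges at $[u]$ end at the points $[u'+nu]$, $n\in\Z$, so exactly every $N$th one is marked.

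\begin{Lemma}\label{Lem:marked}
Two marked edges without a common vertex are at distance at least $R+2$.
\end{Lemma}

\begin{proof}
Let $g,g'\in\SL_2(\Z)$ be matrices whose columns represent the two edges, and write $g^{-1}g'=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. As there is no common vertex, $ABCD\neq0$. Since $AD-BC=1$, we have $ABCD=j(j+1)$ for some integer $j\geq1$. The distance $d$ between the edges satisfies
$$
\cosh d=|AD+BC|=2j+1 .
$$
Modulo $p$, the columns of $g$ are orthogonal for the standard scalar product, and so are those of $g'$. Thus $g^{\mathrm T}g\equiv\mathrm{diag}(n,n^{-1})$ for some $n$, and $nAB+n^{-1}CD\equiv0$. Therefore
$$
j(j+1)\equiv-(nAB)^2\pmod p ,
$$
which is not a nonzero square. It follows that $j+1>n_0$, so $d\geq R+2$.
\end{proof}

\subsection{The slit modular curve}

\begin{proof}[Proof of Proposition~\ref{Prop:modular}]
The cusps of $Y=\Gamma(N)\backslash\HH$ correspond to $P/\pm1$ and have width $N$. The marked edges project to disjoint arcs in $Y$ that join the cusps in pairs. There are $m=3(p^2-1)$ arcs, and their complement is connected. Let $\Omega\subset\HH$ be the closure of a component of the complement of the marked edges, and let $\Lambda_0$ be its stabilizer in $\Gamma(N)$. Then $\Omega$ is a convex union of Farey triangles, and $\Lambda_0\backslash\Omega$ is $Y$ cut open along the arcs.

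At each ideal vertex of $\Omega$, the triangles of $\Omega$ form a single fan of $N$ triangles. So $\partial\Omega$ is a union of bi-infinite \emph{chains} of marked edges, and distinct chains have no common vertex. There are $m$ orbits of chains under $\Lambda_0$, one for each arc.

A chain is determined by any one of its fans, and $\SL_2(\Z)$ is transitive on fans of $N$ triangles. Consider the fan at $\infty$ between the edges $(-k,\infty)$ and $(\infty,k)$. The matrix $c$ maps the first oriented edge to the second one. Hence this fan determines the \emph{model chain}, with vertices $c^n(\infty)$, $n\in\Z$. Each chain of $\Omega$, with its fans, is the image of the model chain under some $g\in\SL_2(\Z)$. We have
\begin{equation}\label{eqn:c2}
c^2=\begin{pmatrix}2h+1&2kh\\2k&2h+1\end{pmatrix}\equiv-\mathrm{Id}\pmod N,
\end{equation}
while $c\not\equiv\pm\mathrm{Id}$. So the stabilizer of the chain in $\Lambda_0$ is generated by $-gc^2g^{-1}$.

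Associate with this chain the half-plane $g\{|\zeta|>\sqrt h\}$. Its closed ideal arc is the closure of the union of the arcs that the edges of the chain cut off from $\Omega$. So the half-planes of distinct chains are disjoint, and they cover the complement of $\Omega$. Each of them contains a horoball at every vertex of its chain. Hence the complement $\widetilde\Sigma$ of their union is convex and has compact quotient by $\Lambda_0$. This quotient is a surface $\Sigma$ with $m$ geodesic boundary components. For the boundary geodesic $\beta$ associated with the chain, we set $g_\beta=g$.

Since $m$ is even, there is a homomorphism $\chi\colon\Lambda_0\to\{\pm1\}$ with value $-1$ on every boundary component. The group $\Lambda=\{\chi(\gamma)\gamma\mid\gamma\in\Lambda_0\}$ satisfies (b), and its boundary elements have positive trace.

We prove (a). The translation length of $c$ is $2\operatorname{arccosh}k$. So, up to powers of $c$, a point $\zeta=\zeta_1+i\zeta_2$ of its axis has $\zeta_2\geq\sqrt h/k\geq\frac12$. If $\zeta_2\leq\sqrt k$, its distance $d$ to the nearer of the edges $(\pm k,\infty)$ satisfies
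$$
\sinh d=\frac{k-|\zeta_1|}{\zeta_2}=\frac{1+\zeta_2^2}{(k+|\zeta_1|)\,\zeta_2}\leq\frac{2+\sqrt k}{k}\leq1 .
$$
Thus every point of $\beta$ is either within distance $1$ of an edge of its chain, or in an $\SL_2(\Z)$-translate of the horoball $\{\zeta_2\geq\sqrt k\}$ centered at a vertex of its chain. Two such horoballs with different centers are at distance at least $\log k$. Such a horoball is at distance at least $\frac12\log k$ from any Farey edge that does not end at its center. As $k\geq e^{2R+2}$, assertion (a) follows from Lemma~\ref{Lem:marked}. In particular $\Lambda$ is admissible.

For (c), fix $\beta$. The vector $u=g_\beta(0,1)$ represents a vertex of a triangle in a fan of $\Omega$. So it lies on the chain of some $\delta$, that is, $u=\pm g_\delta c^n(1,0)$. Since $x\circ c\equiv kx\bmod h$, the value of $x\circ g_\delta^{-1}$ at $u$ is $\pm k^n$ modulo $h$, which is invertible. On the other hand $x\circ g_\beta^{-1}$ is primitive and vanishes at $u$. So these two forms generate $M/hM$.
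\end{proof}

\section{Integral representations}\label{Sec:integral}

In this last section we fix $\Lambda$ as in Proposition~\ref{Prop:modular} and we choose the cocycle so that the double is integral. Write $x_\beta=x\circ g_\beta^{-1}$ and $y_\beta=y\circ g_\beta^{-1}$, so that
$$
q_\beta=\sqrt h\,\Bigl(\frac{x_\beta^2}{h}-y_\beta^2\Bigr).
$$
For the orbit representatives $\beta_1,\dots,\beta_m$ we abbreviate the index $\beta_j$ to $j$.

\subsection{A congruence condition on cocycles}

\begin{Lemma}\label{Lem:congruence}
There is a cocycle $b\colon\Lambda\to M$ that is a positive multiple of a one-sided cocycle and whose forms $\ell_j$ satisfy
\begin{equation}\label{eqn:congruence}
\ell_j\in\frac{x_j}{h}+M\qquad\text{for }j=1,\dots,m .
\end{equation}
\end{Lemma}

\begin{proof}
We first solve \eqref{eqn:congruence} alone. By \eqref{eqn:c2},
$$
x\circ(c^2-1)=2h(x+ky),\qquad y\circ(c^2-1)=2(kx+hy).
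$$
Since $k^2-h=1$, these two forms span the lattice $2(\Z x+hM)$. By Proposition~\ref{Prop:modular}(c), it follows that
\begin{equation}\label{eqn:coinv}
\sum_{\beta\in\mathcal B}M\circ(c_\beta-1)=2M .
\end{equation}
For a cocycle $a\colon\Lambda\to M$, condition \eqref{eqn:congruence} says that the class of $a_{c_j}$ in
$$
H^1(\langle c_j\rangle;M)=M\big/M\circ(c_j-1)
$$
is that of $\frac{x_j}{h}\circ(c_j-1)=2(x_j+ky_j)$. Consider the exact sequence with local coefficients
$$
H^1(\Sigma;M)\longrightarrow\bigoplus_{j=1}^mH^1(\langle c_j\rangle;M)\longrightarrow H^2(\Sigma,\partial\Sigma;M).
$$
By Poincar\'e--Lefschetz duality, the last term is the group of coinvariants $H_0(\Sigma;M)$, and on each summand the last map is the natural projection, up to sign. By \eqref{eqn:coinv} this projection kills $2M$. So the prescribed classes come from a cocycle $a'\colon\Lambda\to M$.

As $\Lambda$ is free, rational cocycles are dense among all cocycles. So there is a rational one-sided cocycle. A positive integer multiple $a''$ of it takes values in $M$ and has all its forms $\ell_j$ in $M$. Then $b=a'+na''$ satisfies \eqref{eqn:congruence} for every integer $n$. For large $n$ it is a positive multiple of a one-sided cocycle, by openness.
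\end{proof}

\subsection{The polynomial family}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $b$ and $\ell_j$ be as in Lemma~\ref{Lem:congruence}. For $t\in\R$ consider the forms of determinant $1$
$$
Q_{j,t}=\frac{x_j^2}{h}-y_j^2-h\,(z-t\ell_j)^2 .
$$
Define $\varrho_t\colon\Gamma\to\Isom(X)$ by $\varrho_t|_\Lambda=\rho_{tb}|_\Lambda$ and $\varrho_t(r_j)=\sigma_{Q_{j,t}}$. The change of coordinates $z\mapsto h^{3/4}z$ conjugates $\varrho_t$ to the representation $\rho_{h^{3/4}tb}$ of Subsection~\ref{Sub:double}.

We restrict $\varrho_t$ to $\Gamma^+=\pi_1(S_g)$, where $g=1-\chi(\Sigma)$ and $\chi(\Sigma)$ is the Euler characteristic. The matrices $\rho_{tb}(\gamma)$, for $\gamma\in\Lambda$, and $Q_{j,t}$ lie in $\SL_3(\Z[\frac1h][t])$. By \eqref{eqn:sigma}, so does $\varrho_t(\gamma)$ for every $\gamma\in\Gamma^+$. Assertion (a) follows from Theorem~\ref{Thm:double}, which was proved for all one-sided cocycles.

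Now let $t\equiv1\bmod h$ be an integer. Then $\rho_{tb}(\Lambda)\subset\SL_3(\Z)$. By \eqref{eqn:congruence} we can write
$$
z-t\ell_j=z_j-\frac{x_j}h\qquad\text{with }z_j\in z+M .
$$
The forms $x_j,y_j,z_j$ are a basis of $\operatorname{Hom}(\Z^3,\Z)$, and the denominators cancel:
$$
Q_{j,t}=2x_jz_j-hz_j^2-y_j^2 .
$$
So the Gram matrix of $Q_{j,t}$ is in $\SL_3(\Z)$, and (b) follows from \eqref{eqn:sigma}.

For such $t$, let $\mathfrak a_t\subset\Z$ be the ideal generated by the integers
$$
\operatorname{tr}\varrho_t(\gamma)-\operatorname{tr}\varrho_t(\gamma^{-1}),\qquad\gamma\in\Gamma^+ .
$$
It depends only on the conjugacy class in $\Isom(X)$ of the subgroup $\varrho_t(\Gamma^+)$. It is nonzero, by Zariski density. Each generator is the value at $t$ of a polynomial over $\Z[\frac1h]$ that vanishes at $0$, because $\varrho_0$ takes values in $\SL_2(\R)\times\{1\}$. As $t$ is prime to $h$, we get $\mathfrak a_t\subset t\Z$. A nonzero ideal is contained in $t\Z$ for only finitely many $t$, which proves (c).
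\end{proof}

\subsection{The dimension of the limit curve}

Let $\mu_1\geq\mu_2\geq\mu_3$ denote the singular values. Li, Pan and Xu \cite{LPX} proved that, for an irreducible Anosov representation $\rho\colon\Upsilon\to\SL_3(\R)$, the Hausdorff dimension of $\xi^1(\partial\Upsilon)$ equals the affinity exponent. We need only the following consequence. If $1<s\leq2$ and
\begin{equation}\label{eqn:affinity}
\sum_{\gamma\in\Upsilon}\frac{\mu_2(\rho(\gamma))}{\mu_1(\rho(\gamma))}\left(\frac{\mu_3(\rho(\gamma))}{\mu_1(\rho(\gamma))}\right)^{s-1}=\infty,
\end{equation}
then this dimension is at least $s$.

\begin{proof}[Proof of Theorem~\ref{Thm:dim}]
Let $\nu$ be the critical exponent of $\Lambda$ in $\HH$. The bottom $\lambda_0$ of the spectrum of $\Lambda\backslash\HH$ is $\nu(1-\nu)$ if $\nu\geq\frac12$, and $\frac14$ otherwise \cite{Sullivan}. Take the test function $\max\{0,1-d(\cdot,\Sigma)\}$. Its energy is $|\partial\Sigma|\sinh1$. By Proposition~\ref{Prop:modular}(a), $\partial\Sigma$ has an embedded collar of width $R/2$ in $\Sigma$, so the area of $\Sigma$ is at least $|\partial\Sigma|\sinh(R/2)$. Thus
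$$
\lambda_0\leq\frac{\sinh1}{\sinh(R/2)} ,
$$
and we may choose $R$ so that $\nu>\max\{\frac12,1-\varepsilon\}$.

Fix $t\neq0$ and put $a=tb$. On $\widehat L$ we have $a_\gamma=f_a\circ\gamma-f_a$. Evaluating at two independent vectors gives $\|a_\gamma\|=O(\|\gamma\|)$. Hence, for $\gamma\in\Lambda$, both $\|\varrho_t(\gamma)\|$ and $\|\varrho_t(\gamma)^{-1}\|$ are comparable to $\|\gamma\|=e^{d(i,\gamma i)/2}$. The singular values of $\varrho_t(\gamma)$ are therefore comparable to $\|\gamma\|$, $1$ and $\|\gamma\|^{-1}$. So the terms of \eqref{eqn:affinity} indexed by $\Lambda$ are comparable to
$$
e^{-(s-\frac12)\,d(i,\gamma i)},
$$
and the series diverges for $1<s<\nu+\frac12$. The limit curve of $\varrho_t$ has dimension at least $\nu+\frac12>\frac32-\varepsilon$.
\end{proof}

\end{document}
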